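\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A short proof of the Lee--Seo theorem]{A short proof of the Lee--Seo theorem on maximal Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Seo proved that the maximal operator generated by the dilates of a Fourier multiplier is bounded on $L^p(\R^d)$ when the dyadic pieces of the multiplier are square summable in a Besov space of order $s>d|\frac1p-\frac12|+\frac12$.
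We give a short direct proof of this theorem, including its $H^1$ and $BMO$ endpoints.
Fractional calculus and bilinear interpolation are replaced by the fundamental theorem of calculus and the Hausdorff--Young inequality on cubes.
For $p>2$ the same argument works with less smoothness and weaker summability.
\end{abstract}

\maketitle

\section{Introduction}

Many maximal operators in harmonic analysis are generated by the dilates of one Fourier multiplier. They have the form
$$
\cM_m f(x):=\sup_{t>0}\big|T_{m(t\cdot)}f(x)\big|,\qquad
T_mf(x):=\int_{\R^d}e^{2\pi i x\cdot\xi}m(\xi)\wh f(\xi)\,d\xi .
$$
The model is the spherical maximal function of Stein \cite{St} and Bourgain \cite{Bo}, for which $m$ is the Fourier transform of surface measure on the sphere.
For a general $m$ there is no geometry to exploit, and one asks how much smoothness and decay make $\cM_m$ bounded on $L^p$.
Rubio de Francia gave an answer for multipliers of limited decay.

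\begin{oldtheorem}[\cite{Ru}]
Let $\frac12<\alpha<\frac d2$. Suppose that $m\in C^{[d/2]+2}(\R^d)$ and $|\partial^\gamma m(\xi)|\lesssim|\xi|^{-\alpha}$ for $|\gamma|\le[d/2]+2$.
Then $\cM_m$ is bounded on $L^p$ for $\frac{2d}{d+2\alpha-1}<p<\frac{2d-2}{d-2\alpha}$.
\end{oldtheorem}

Other criteria are dilation invariant. Let $\wh\psi$ be the usual cutoff to $\{\frac12\le|\xi|\le2\}$, fixed in Section \ref{sec:prelim}. For a space $\mathcal B$ of functions on $\R^d$, put
$$
m_j:=m(2^j\cdot)\wh\psi,\qquad
\|m\|_{\Sigma^\rho(\mathcal B)}:=\Big(\sum_{j\in\Z}\|m_j\|_{\mathcal B}^\rho\Big)^{1/\rho}.
$$
For $\rho=2$ the next result goes back to Dappa and Trebels \cite{DT}. The general case is due to Christ, Grafakos, Honz\'ik and Seeger, who also showed that it fails for $\rho=\infty$.

\begin{oldtheorem}[\cite{CGHS}, Corollary 1.3]
Let $1<p<\infty$, $r=\min\{p,2\}$, $s>d/r$ and $\rho<\infty$. If $m\in\Sigma^\rho(L^r_s)$, where $L^r_s$ is the Sobolev space, then $\cM_m$ is bounded on $L^p$.
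\end{oldtheorem}

Lee and Seo \cite[Theorem 1.1]{LS} found a criterion of this kind, in the Besov spaces $B^s_r=B^s_{r,r}$, which also applies to multipliers of limited decay. Their theorem is the subject of this paper.

\begin{theorem}[Lee--Seo]\label{main}
Let $1\le p\le\infty$, $\frac1{p_0}=|\frac1p-\frac12|$, $s>\frac d{p_0}+\frac12$ and $m\in\Sigma^2(B^s_{p_0})$. Then for $f\in\mathscr S(\R^d)$,
\begin{align*}
\|\cM_mf\|_{p}&\lesssim\|m\|_{\Sigma^2(B^s_{p_0})}\|f\|_{p}&&\text{if }1<p<\infty,\\
\|\cM_mf\|_{1}&\lesssim\|m\|_{\Sigma^2(B^s_{p_0})}\|f\|_{H^1}&&\text{if }p=1,\\
\|\cM_mf\|_{BMO}&\lesssim\|m\|_{\Sigma^2(B^s_{p_0})}\|f\|_{\infty}&&\text{if }p=\infty.
\end{align*}
\end{theorem}

The extension to general $f$ is explained in Remark \ref{rem:general}.

The proof in \cite{LS} dominates $\cM_m$ by the square function of a fractional radial derivative of $m$, and it estimates that derivative in $\Sigma^2$ spaces through equivalent weighted Sobolev norms.
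The square function is bounded on $L^2$, $H^1$ and $L^\infty$, the last two by a vector-valued H\"ormander theorem.
Bilinear complex interpolation in $(m,f)$ then gives the result, once the interpolation spaces of $\Sigma^2$, Besov, Hardy and vector-valued $BMO$ spaces have been identified.
The sequel \cite{LS2}, on fractal sets of dilations, follows the same plan. We know of no other proof.

We work directly at the given exponent $p$, and we use nothing about Besov spaces beyond their definition.
The definition splits each $m_j$ into pieces $\mu$ whose kernels are supported in a ball of radius $R\simeq2^k$.
Such a piece acts locally on cubes of side $R$. On one cube, the H\"older and Hausdorff--Young inequalities give
$$
|\langle T_\mu f,g\rangle|\le\|\mu\|_q\|f\|_a\|g\|_b,\qquad \frac1a+\frac1b=1+\frac1q,\quad 1\le a,b\le2,
$$
and passing from norms to averages costs $R^{d/q}$.
The Littlewood--Paley and Fefferman--Stein inequalities sum these averages over all frequency scales if $a<\min\{p,2\}$ and $b<\min\{p',2\}$, which can be arranged exactly when $q<p_0$.
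The supremum in $t$ costs $R^{1/2}$, by the fundamental theorem of calculus.
These two losses account for the condition $s>\frac d{p_0}+\frac12$.
The Calder\'on--Zygmund theorem is invoked only for $p=1$ and $p=\infty$.

The same argument gives more when $p>2$.

\begin{theorem}\label{second}
Let $2<p<\infty$, $\frac1{p_0}=\frac12-\frac1p$ and $s>\frac d{p_0}+\frac1p$. Then
$\|\cM_mf\|_p\lesssim\|m\|_{\Sigma^p(B^s_{p_0})}\|f\|_p$ for $f\in\mathscr S(\R^d)$.
\end{theorem}

With $\Sigma^2$ in place of the larger space $\Sigma^p$, this is the refinement noted in the introduction of \cite{LS}, where it is obtained by interpolating with an estimate from \cite{CGHS}.

\begin{remark}
The ingredients of our proof are classical, and our contribution is to combine them so as to obtain Theorem \ref{main}.
Controlling a supremum by square functions of $F$ and $\partial_tF$ is the method of \cite{St,Ru}.
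Dyadic decompositions of the kernels of the $m_j$ are used for maximal multipliers in \cite{CGHS,GHS}.
Localization to cubes followed by H\"older's inequality is the Fefferman--Stein argument for Bochner--Riesz means \cite{Fe}, with Hausdorff--Young here replacing the restriction theorem. Christ \cite{Ch} combined that argument with Littlewood--Paley theory and the Hardy--Littlewood maximal function.
Lemma \ref{key} is a vector-valued relative of the multiplier theorems of Littman \cite{Li} and Calder\'on--Torchinsky \cite{CT}, which were proved by interpolation.
More general passages from one scale to all scales can be found in \cite{Ca,Se,BRS}.
We do not rely on any of these results.
\end{remark}

\begin{notation}
Implicit constants depend only on $d$, the exponents and the fixed cutoff functions.
We write $p'$ for the conjugate exponent, $\check h$ for the inverse Fourier transform of $h$, and $3Q$ for the cube concentric with $Q$ and of three times its side length.
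\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and cutoffs}

Fix $\phi\in\mathscr S(\R^d)$ with $\wh\phi=1$ on $B(0,1)$ and $\wh\phi=0$ outside $B(0,2)$. Let $\wh\psi=\wh\phi-\wh\phi(2\cdot)$ and $\psi_k=2^{kd}\psi(2^k\cdot)$.
For a tempered distribution $h$, write $h^0=\phi*h$ and $h^k=\psi_k*h$ for $k\ge1$. Then
$$
\|h\|_{B^s_r}:=\|h^0\|_r+\big\|\big(2^{ks}\|h^k\|_r\big)_{k\ge1}\big\|_{\ell^r}.
$$
The Fourier transform of $h^k$ is supported in $\{|x|\le2^{k+1}\}$, so Bernstein's inequalities give
\begin{equation}\label{bernstein}
\|h^k\|_r+2^{-k}\|\nabla h^k\|_r+2^{-kd/r}\|h^k\|_\infty\lesssim2^{-ks}\|h\|_{B^s_r}.
\end{equation}
They also show that every derivative of $h^k$ is bounded when $h\in B^s_r$.
If $s>d/r$, then $\sum_kh^k$ converges uniformly to $h$. In particular, the multipliers in our theorems are bounded functions.

We need two more cutoffs. Fix $\eta\in\mathscr S(\R^d)$ such that $\check\eta$ is supported in $B(0,1)$ and $\eta>0$ on $B(0,3)$. For instance, take $\eta=|\wh\theta|^2$, where $\theta$ is a nonnegative bump function supported in a small ball about $0$.
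Then fix a real $\chi\in C_c^\infty(\R^d\setminus\{0\})$ with
\begin{equation}\label{cutoff}
\chi^2\eta=1\quad\text{on }\{\tfrac14\le|\xi|\le2\},
\end{equation}
and let $P_l:=T_{\chi(2^{-l}\cdot)}$ for $l\in\Z$. These operators are self-adjoint.

\subsection{Classical inequalities}

Let $\cH$ be a separable Hilbert space and let $1<p<\infty$. The Littlewood--Paley inequality \cite[Section 6.1]{Gr} states that
\begin{equation}\label{LP}
\Big\|\Big(\sum_l\|P_lg\|_{\cH}^2\Big)^{1/2}\Big\|_p\lesssim\|g\|_{L^p(\cH)}.
\end{equation}
Let $M_af(x):=\sup_{Q\ni x}\big(|Q|^{-1}\int_Q|f|^a\big)^{1/a}$, where $Q$ ranges over cubes. The Fefferman--Stein inequality \cite{FS}, applied to $|f_l|^a$ in $L^{p/a}(\ell^{2/a})$, gives
\begin{equation}\label{FS}
\Big\|\Big(\sum_l(M_af_l)^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_l|f_l|^2\Big)^{1/2}\Big\|_p,\qquad 1\le a<\min\{p,2\}.
\end{equation}

For the endpoints we use the norm
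$$
\|F\|_{BMO(\cH)}:=\sup_Q\frac1{|Q|^2}\iint_{Q\times Q}\|F(x)-F(y)\|_{\cH}\,dx\,dy,
$$
which is equivalent to the usual one, and the Calder\'on--Zygmund theorem \cite[Part I]{RRT} in the following form.
Suppose that $K\in L^1(\R^d;\cH)$ satisfies
\begin{equation}\label{CZ}
\|K*f\|_{L^2(\cH)}\le D\|f\|_2,\qquad
\sup_{y}\int_{|x|>2|y|}\|K(x-y)-K(x)\|_{\cH}\,dx\le D.
\end{equation}
Then $\|K*f\|_{L^1(\cH)}\lesssim D\|f\|_{H^1}$ and $\|K*f\|_{BMO(\cH)}\lesssim D\|f\|_\infty$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

We write dilation parameters as $t=2^nu$ with $\omega=(n,u)\in\Omega:=\Z\times[1,2]$.
We give $\Omega$ the product of counting measure and Lebesgue measure, and from now on $\cH=L^2(\Omega)$.
The following lemma is proved in Section \ref{sec:key}.

\begin{lemma}\label{key}
Let $R\ge2$ and $2\le q<\infty$. For $l$ in a finite subset of $\Z$, let $\mu_{l,\omega}$ be Schwartz functions, measurable in $\omega\in\Omega$, such that $\check\mu_{l,\omega}$ is supported in $B(0,R)$. For $f\in\mathscr S(\R^d)$ put
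$$
Sf(x,\omega):=\sum_lP_lT_{\mu_{l,\omega}(2^{-l}\cdot)}P_lf(x),
$$
and suppose that $A:=\sup_l\big(\int_\Omega\|\mu_{l,\omega}\|_q^2\,d\omega\big)^{1/2}$ is finite.
\begin{enumerate}
\item If $|\frac1p-\frac12|<\frac1q$, then $\|Sf\|_{L^p(\cH)}\lesssim AR^{d/q}\|f\|_p$.
\item If $q=2$, then
$$
\|Sf\|_{L^1(\cH)}\lesssim AR^{d/2}(\log R)\|f\|_{H^1},\qquad
\|Sf\|_{BMO(\cH)}\lesssim AR^{d/2}(\log R)\|f\|_\infty.
$$
\end{enumerate}
\end{lemma}

Assume that $\|m\|_{\Sigma^2(B^s_{p_0})}=1$.
If $1<p<\infty$, then $p_0>2$, and we choose $q\in[2,p_0)$ so close to $p_0$ that $s>\frac dq+\frac12$.
If $p=1$ or $p=\infty$, we take $q=p_0=2$.

\subsection{Decomposition of the multiplier}

For $k\ge0$, $l\in\Z$ and $\omega=(n,u)$, define
$$
R_k:=2^{k+3},\qquad \mu^k_{l,\omega}(\xi):=\eta(\xi)\,m_{l+n}^k(u\xi),
$$
where $m_j^k=(m_j)^k$. Each $m_j(u\cdot)$ is supported in $\{\frac14\le|\xi|\le2\}$, so \eqref{cutoff} gives
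$$
m(2^nu\xi)=\sum_{l}m_{l+n}(u2^{-l}\xi)=\sum_{k}\sum_l\big(\chi^2\mu^k_{l,\omega}\big)(2^{-l}\xi),\qquad\xi\ne0.
$$
Only boundedly many $l$ contribute at each $\xi$, so by \eqref{bernstein} the double series converges absolutely and boundedly. By dominated convergence, for every $x$ and $\omega$,
\begin{equation}\label{decomp}
T_{m(2^nu\cdot)}f(x)=\lim_{N\to\infty}\sum_{k=0}^NF_k^N(x,\omega),\qquad
F_k^N(x,\omega):=\sum_{|l|\le N}P_lT_{\mu^k_{l,\omega}(2^{-l}\cdot)}P_lf(x).
\end{equation}
The function $G_k^N:=R_k^{-1}\partial_uF_k^N$ has the same form as $F_k^N$, with $\mu^k_{l,\omega}$ replaced by
$$
\nu^k_{l,\omega}(\xi):=R_k^{-1}\eta(\xi)\,\xi\cdot(\nabla m^k_{l+n})(u\xi).
$$

Both $\mu^k_{l,\omega}$ and $\nu^k_{l,\omega}$ are Schwartz functions. Their inverse Fourier transforms are supported in $B(0,R_k)$, because $1+2^{k+1}u<R_k$.
Since $\eta$ decays rapidly and $q\le p_0$, H\"older's inequality and \eqref{bernstein} give
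\begin{equation}\label{size}
\|\mu^k_{l,\omega}\|_q+\|\nu^k_{l,\omega}\|_q
\lesssim\|m^k_{l+n}\|_{p_0}+R_k^{-1}\|\nabla m^k_{l+n}\|_{p_0}
\lesssim R_k^{-s}\|m_{l+n}\|_{B^s_{p_0}}.
\end{equation}
Square this, integrate in $u$ and sum in $n$. We find that Lemma \ref{key} applies to both $F_k^N$ and $G_k^N$, with $R=R_k$ and $A\lesssim R_k^{-s}$, uniformly in $N$.

\subsection{The supremum over dilations}

If $F$ is a function on $\Omega$ that is $C^1$ in $u$, then the fundamental theorem of calculus gives
$|F(n,u)|^2\le\int_1^2\big(|F|^2+2|F||\partial_uF|\big)(n,v)\,dv$. Hence, for $R\ge1$,
\begin{equation}\label{sobolev}
\sup_\Omega|F|\lesssim R^{1/2}\big(\|F\|_{\cH}+\|R^{-1}\partial_uF\|_{\cH}\big).
\end{equation}
Together with \eqref{decomp}, this yields
$$
\cM_mf(x)\lesssim\liminf_{N\to\infty}\sum_{k=0}^NR_k^{1/2}\big(\|F_k^N(x)\|_{\cH}+\|G_k^N(x)\|_{\cH}\big).
$$
For $1<p<\infty$, Fatou's lemma and Lemma \ref{key}(1) now give
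$$
\|\cM_mf\|_p\lesssim\sum_{k\ge0}R_k^{\frac12+\frac dq-s}\|f\|_p\lesssim\|f\|_p.
$$
For $p=1$ we use Lemma \ref{key}(2) instead. The extra factor $\log R_k$ does not affect the convergence of the series.

For $p=\infty$, apply \eqref{sobolev} to the difference $F_k^N(x,\cdot)-F_k^N(y,\cdot)$ and average over $(x,y)\in Q\times Q$. By \eqref{decomp}, Fatou's lemma and Lemma \ref{key}(2),
\begin{equation}\label{osc}
\begin{aligned}
&\frac1{|Q|^2}\iint_{Q\times Q}\sup_{t>0}\big|T_{m(t\cdot)}f(x)-T_{m(t\cdot)}f(y)\big|\,dx\,dy\\
&\qquad\lesssim\sum_{k\ge0}R_k^{\frac12+\frac d2-s}(\log R_k)\|f\|_\infty\lesssim\|f\|_\infty.
\end{aligned}
\end{equation}
The integrand is at least $|\cM_mf(x)-\cM_mf(y)|$, so $\|\cM_mf\|_{BMO}\lesssim\|f\|_\infty$. \qed

\begin{remark}\label{rem:general}
For $p<\infty$ the estimates extend to all of $L^p$ or $H^1$ by density.
For a general $f\in L^\infty$, the function $T_{m(t\cdot)}f$ is defined only modulo constants, by duality with the $H^1\to L^1$ bound. Inequality \eqref{osc} does not see these constants, and it remains true.
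Indeed, take Schwartz functions $f_i\to f$ weak-$*$ with $\|f_i\|_\infty\le\|f\|_\infty$.
For each $t$, the differences $T_{m(t\cdot)}f_i(x)-T_{m(t\cdot)}f_i(y)$ converge weakly in $L^1(Q\times Q)$, since testing them against a bounded function amounts to testing $T_{m(t\cdot)}f_i$ against a multiple of an atom.
By weak lower semicontinuity of norms, \eqref{osc} holds for $f$ over every finite set of $t$. It therefore holds over every countable set, and so for the lattice supremum.
Thus, however the constants are chosen, $\cM_mf$ is either infinite almost everywhere or obeys the stated $BMO$ bound.
\end{remark}

\section{Proof of Lemma \ref{key}}\label{sec:key}

\subsection{Proof of (1)}\label{sec:part1}

We have $\max\{\frac1p,\frac12\}+\max\{\frac1{p'},\frac12\}=1+|\frac1p-\frac12|<1+\frac1q<2$. So we can choose $a$ and $b$ with
$$
1\le a<\min\{p,2\},\qquad1\le b<\min\{p',2\},\qquad\frac1a+\frac1b=1+\frac1q.
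$$
We argue by duality. Let $g$ be a bounded, compactly supported function on $\R^d\times\Omega$. Write $f_l=P_lf$, $g_l=P_lg$ and $T_{l,\omega}=T_{\mu_{l,\omega}(2^{-l}\cdot)}$, so that
$$
\langle Sf,g\rangle=\sum_l\int_\Omega\int_{\R^d}T_{l,\omega}f_l(x)\,\overline{g_l(x,\omega)}\,dx\,d\omega.
$$

Fix $l$ and tile $\R^d$ by cubes $Q$ of side $2^{-l}R$.
The kernel of $T_{l,\omega}$ is supported in $B(0,2^{-l}R)$, so $T_{l,\omega}f_l=T_{l,\omega}(1_{3Q}f_l)$ on $Q$.
Since $\frac1q+\frac1{a'}+\frac1{b'}=1$, Plancherel's theorem and the H\"older and Hausdorff--Young inequalities give
\begin{align*}
\Big|\int_QT_{l,\omega}f_l\,\overline{g_l(\cdot,\omega)}\,dx\Big|
&\le\|\mu_{l,\omega}(2^{-l}\cdot)\|_q\,\big\|(1_{3Q}f_l)^\wedge\big\|_{a'}\,\big\|(1_Qg_l(\cdot,\omega))^\wedge\big\|_{b'}\\
&\le2^{ld/q}\|\mu_{l,\omega}\|_q\,\|f_l\|_{L^a(3Q)}\,\|g_l(\cdot,\omega)\|_{L^b(Q)}.
\end{align*}
Integrate in $\omega$, using the Cauchy--Schwarz inequality and then Minkowski's inequality, which applies because $b\le2$. We obtain
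\begin{equation}\label{cube}
\begin{aligned}
\int_\Omega\Big|\int_QT_{l,\omega}f_l\,\overline{g_l(\cdot,\omega)}\,dx\Big|\,d\omega
&\le2^{ld/q}A\,\|f_l\|_{L^a(3Q)}\,\big\|\,\|g_l\|_{\cH}\big\|_{L^b(Q)}\\
&\lesssim AR^{d/q}\int_QM_af_l\cdot M_b\big(\|g_l\|_{\cH}\big)\,dx.
\end{aligned}
\end{equation}
The last step uses $2^{ld/q}|Q|^{\frac1a+\frac1b}=R^{d/q}|Q|$.

Now sum over $Q$ and $l$, and apply the Cauchy--Schwarz inequality in $l$ and H\"older's inequality in $x$. By \eqref{FS} and \eqref{LP},
\begin{align*}
|\langle Sf,g\rangle|
&\lesssim AR^{d/q}\Big\|\Big(\sum_l(M_af_l)^2\Big)^{1/2}\Big\|_p\,\Big\|\Big(\sum_l\big(M_b\|g_l\|_{\cH}\big)^2\Big)^{1/2}\Big\|_{p'}\\
&\lesssim AR^{d/q}\|f\|_p\|g\|_{L^{p'}(\cH)}.
\end{align*}
This proves (1).

\subsection{Proof of (2)}

We verify \eqref{CZ} with $D\simeq AR^{d/2}\log R$. The $L^2$ bound is part (1) with $p=q=2$.

Let $K_l(x):=(\check\mu_{l,\omega}(x))_{\omega\in\Omega}$. This $\cH$-valued function is supported in $B(0,R)$, so $\|K_l\|_{L^1(\cH)}\lesssim AR^{d/2}$ by the Cauchy--Schwarz inequality and Plancherel's theorem.
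The kernel of $S$ is
$$
K=\sum_l2^{ld}\kappa_l(2^l\cdot),\qquad\kappa_l:=(\chi^2)^\vee*K_l.
$$
Since $(\chi^2)^\vee$ is a Schwartz function and $K_l$ is supported in $B(0,R)$,
$$
\int_{\R^d}\Big(\|\nabla\kappa_l(x)\|_{\cH}+\|\kappa_l(x)\|_{\cH}+\frac{|x|}R\|\kappa_l(x)\|_{\cH}\Big)dx\lesssim AR^{d/2}.
$$
The three terms give, respectively, the three bounds in
$$
\int_{|x|>2|y|}\|\kappa_l(x-y)-\kappa_l(x)\|_{\cH}\,dx\lesssim AR^{d/2}\min\Big\{|y|,\,1,\,\frac R{|y|}\Big\}.
$$
After rescaling and summing in $l$, we get
$$
\int_{|x|>2|y|}\|K(x-y)-K(x)\|_{\cH}\,dx\lesssim AR^{d/2}\sum_{l\in\Z}\min\Big\{2^l|y|,\,1,\,\frac R{2^l|y|}\Big\}\lesssim AR^{d/2}\log R.
$$
This proves the lemma and completes the proof of Theorem \ref{main}. \qed

\section{An application of the method: proof of Theorem \ref{second}}

Let $2<p<\infty$, and choose $q\in[2,p_0)$ with $s>\frac dq+\frac1p$. We repeat the argument with $L^p(\Omega)$ in place of $\cH$.

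In Subsection \ref{sec:part1}, integrate in $\omega$ using H\"older's inequality with exponents $p$ and $p'$. Minkowski's inequality still applies, because $b<p'$. So \eqref{cube} holds with $\|g_l\|_{\cH}$ replaced by $\|g_l\|_{L^{p'}(\Omega)}$ and with $A$ replaced by
$$
A_p:=\sup_l\Big(\int_\Omega\|\mu_{l,\omega}\|_q^p\,d\omega\Big)^{1/p}.
$$
Since $p'<2$, Minkowski's inequality, Fubini's theorem and the scalar case of \eqref{LP} give
$$
\Big\|\Big(\sum_l\|g_l\|_{L^{p'}(\Omega)}^2\Big)^{1/2}\Big\|_{p'}
\le\Big\|\Big(\sum_l|g_l|^2\Big)^{1/2}\Big\|_{L^{p'}(\R^d\times\Omega)}
\lesssim\|g\|_{L^{p'}(\R^d\times\Omega)}.
$$
Using this after \eqref{FS}, we obtain $\|Sf\|_{L^p(\R^d\times\Omega)}\lesssim A_pR^{d/q}\|f\|_p$.

In Section \ref{sec:main}, both \eqref{decomp} and \eqref{size} are unchanged, and \eqref{size} shows that $A_p\lesssim R_k^{-s}\|m\|_{\Sigma^p(B^s_{p_0})}$ for $F_k^N$ and $G_k^N$.
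The inequality $|F(n,u)|^p\le\int_1^2\big(|F|^p+p|F|^{p-1}|\partial_uF|\big)(n,v)\,dv$ replaces \eqref{sobolev} by
$$
\sup_\Omega|F|\lesssim R^{1/p}\big(\|F\|_{L^p(\Omega)}+\|R^{-1}\partial_uF\|_{L^p(\Omega)}\big).
$$
Therefore
$$
\|\cM_mf\|_p\lesssim\sum_{k\ge0}R_k^{\frac1p+\frac dq-s}\|m\|_{\Sigma^p(B^s_{p_0})}\|f\|_p,
$$
and the series converges by the choice of $q$. \qed

\end{document}
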